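\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pathto}{\rightsquigarrow}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\xing}{xing}

\begin{document}

\title[The Flow Formula for Networks on Surfaces]{A Short Proof of the Flow Formula for Directed Networks on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franco, Galloni, Penante, and Wen conjectured that the Pl\"ucker coordinates of the boundary measurement of a perfectly oriented network on a surface are ratios of signed sums over flows.
Machacek proved this by an induction which moves the signs of the boundary measurement onto the edges.
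We give a short proof in which the edge signs are written down directly.
The only topological theorem it uses is that a simple closed plane curve has rotation number $\pm1$.
The proof also determines every sign in the formula.
In positive genus these include signs on cycles, which correct the explicit formula stated previously.
\end{abstract}

\maketitle

\section{Introduction}

Postnikov~\cite{Pos06} parameterized the totally nonnegative Grassmannian by boundary measurements of directed networks in a disk, and Talaska~\cite{Tal08} expressed the resulting Pl\"ucker coordinates in terms of flows.
Boundary measurement was carried to the annulus in~\cite{GSV12}.
Motivated by nonplanar on-shell diagrams, it was then extended to genus zero in~\cite{FGM14} and to all genera in~\cite{FGPW15}, where a flow formula was conjectured.
Machacek~\cite{Mac16} proved the conjecture by showing that the sign attached to a path is a product of signs attached to its edges.
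His argument is the only earlier one we know for general surfaces.
It removes interior vertices one at a time, follows every path through three kinds of vertex splitting, and relies on three lemmas about rotation numbers.

We replace that induction by a formula for the edge signs.
A rotation number is a sum of contributions from arcs and from the turns between them, and in a perfectly oriented network each turn is determined by a single one of its edges.
Section~\ref{sec:sign} makes this into a proof.
Section~\ref{sec:Plucker} deduces the flow formula, and includes proofs of the two results of Talaska that are quoted in~\cite{Mac16}.
Section~\ref{sec:torus}, which is not needed for the proof, shows by an example that our signs on cycles cannot be omitted.

The ingredients have precedents.
Distributing a rotation number over the turns of a path goes back at least to Kac and Ward~\cite{KW52}.
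Gekhtman, Shapiro, and Vainshtein~\cite{GSV09,GSV12} compute the sign of a path by counting how often its tangent passes a fixed direction.
The construction closest to ours is that of Abenda and Grinevich~\cite{AG21}, who obtain explicit edge signatures in the disk from such local counts together with intersection numbers with auxiliary rays.
We use a function on the boundary vertices in place of the rays, and this works on any surface.
A differently defined boundary measurement for nonplanar graphs, signed by crossings in matchings, is studied in~\cite{LPST26} following Speyer~\cite{Spe16}.

\subsection{Path Matrices and Flows}

Our notation follows~\cite{Mac16}.
A \emph{network} is a finite directed graph $N=(V,E)$ with a formal variable $x_e$ on each edge.
Paths and cycles are directed and may repeat vertices and edges, and sums and products over their edges are taken with multiplicity.
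The \emph{weight} $\wt$ of a path, a cycle, or a collection of these is the product of its edge variables.
The \emph{weighted path matrix} is the $V\times V$ matrix of formal power series
\[
M_{uv}=\sum_{P:u\pathto v}\wt(P),
\]
where the empty path is included when $u=v$.

Write $\C(N)$ for the set of collections of pairwise vertex disjoint simple cycles, including the empty collection.
Let $I,J\subseteq V$ be linearly ordered sets of the same size $k$.
A \emph{flow} from $I$ to $J$ is a pair $\bF=(\bP,\bC)$, where $\bP$ consists of self avoiding paths $i\pathto\pi(i)$, $i\in I$, for some bijection $\pi:I\to J$, where $\bC\in\C(N)$, and where no two of these paths and cycles share a vertex.
The set of flows is $\F_{I,J}(N)$.
The orders on $I$ and $J$ identify $\pi$ with an element of $S_k$, which defines $\sgn(\pi)$.
The minor of a matrix in rows $I$ and columns $J$ is denoted $\Delta_{I,J}$.

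\subsection{Boundary Measurement on a Surface}

Let $N$ be embedded in a compact connected orientable surface $S$ of genus $g$ with $b\ge1$ boundary circles.
It meets $\partial S$ only in its set $K$ of \emph{boundary vertices}.
We say $N$ is \emph{perfectly oriented} if every boundary vertex has degree one and every interior vertex is either \emph{white}, with exactly one incoming edge, or \emph{black}, with exactly one outgoing edge.
A vertex with both properties is given one of the two colors.
Interior vertices are also required to be trivalent in~\cite{Mac16}, but we will not need this.
The words \emph{source} and \emph{sink} refer to boundary vertices, and $I\subseteq K$ denotes the set of sources.

Cut $S$ along $b-1$ disjoint arcs, which join boundary circles and avoid the vertices, so that the resulting surface $T$ has connected boundary.
Choose a direction and a starting point on $\partial T$, and label the boundary vertices $1,\dots,n$ in the order in which they are met.

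Next fix a drawing in the plane.
If $g=0$, draw $S$ as a disk with $b-1$ holes.
If $g>0$, draw it as a fundamental $4g$-gon with $b$ holes in its interior and no vertex of $N$ on its sides.
A curve on $S$ may then leave the polygon at a point $p$ and come back at the identified point $p'$.
In that case we insert a \emph{detour}, which runs clockwise along the perimeter from $p$ to $p'$.
In this way every curve we consider becomes a plane curve.
As usual the picture is taken in general position.
That is, edges, cuts, and boundary circles are smooth, edges and cuts meet $\partial S$ and the sides transversally and miss the corners of the polygon, and edges form no cusps at vertices.

At a corner of a plane curve we let the tangent swing through the exterior angle, which lies in $(-\pi,\pi)$.
This is what happens when the corner is rounded.
The \emph{rotation number} of a closed curve is the total angle through which its tangent turns, divided by $2\pi$.
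Hopf's Umlaufsatz~\cite{Hop35} says that a simple closed plane curve has rotation number $\pm1$.

For a path $P$ from a source $i$ to a sink $j$, let $R_{ji}$ be the arc of $\partial T$ from $j$ to $i$ in the chosen direction, and let $C(P)$ be $P$ followed by $R_{ji}$.
We write $r_P$, $r_C$, and $r_T$ for the rotation numbers of $C(P)$, of a cycle $C$, and of $\partial T$.
For an empty path we put $r_P=1$.
Let $s_{ij}$ count the sources strictly between $i$ and $j$.
The \emph{boundary measurement matrix} is
\[
B_{ij}=\sum_{P:i\pathto j}(-1)^{s_{ij}+r_P+1}\wt(P),\qquad (i,j)\in I\times K.
\]
Its unsigned counterpart, the $I\times K$ submatrix of $M$, is denoted $A$.
The following was conjectured in~\cite{FGPW15} and is the main result of~\cite{Mac16}.

\begin{thm}\label{thm:main}
Let $N$ be a perfectly oriented network on $S$, and let $J\subseteq K$ have $|J|=|I|$.
There is a function $\sigma:\F_{I,J}(N)\cup\C(N)\to\{\pm1\}$ for which
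\[
\Delta_{I,J}(B)=\frac{\sum_{\bF\in\F_{I,J}(N)}\sigma(\bF)\wt(\bF)}{\sum_{\bC\in\C(N)}\sigma(\bC)\wt(\bC)}.
\]
\end{thm}

We prove this for every choice of cuts and drawing.
The function $\sigma$ is given in Corollary~\ref{cor:flow}.

\section{Signing the Edges}\label{sec:sign}

In this section we prove Machacek's signing theorem~\cite[Theorem~7]{Mac16}, and find the sign of each cycle at the same time.
All that we need to know about the surface is the following lemma.
It is~\cite[Lemma~5]{Mac16}, for which we give a direct proof.

\begin{lem}\label{lem:T}
The rotation number $r_T$ is odd.
\end{lem}

\begin{proof}
We add up the turning of $\partial T$ modulo $4\pi$.
Since $S$ is orientable, $T$ stays on the same side of $\partial T$ throughout.
Each boundary circle is therefore traversed once, in pieces with a common direction, and contributes $\pm2\pi$.

Now consider a cut.
At each of its ends $\partial T$ has two corners whose interior angles add up to $\pi$.
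All four corners turn toward $T$, so together they contribute $\pm2\pi$.
The cut itself is traversed once in each direction, and these contributions cancel except for the detours.
Where the cut crosses a side of the polygon, one traversal makes a detour from $p$ to $p'$ and the other makes one from $p'$ to $p$.
The two detours together run once clockwise around the perimeter, which gives $-2\pi$.
At each of $p$ and $p'$ they make two right turns through supplementary angles, which gives $-\pi$ twice.
So the pair of detours contributes $-4\pi$.

Thus each circle and each cut contributes $2\pi$ modulo $4\pi$, and $r_T\equiv b+(b-1)\equiv1\pmod 2$.
\end{proof}

We will split rotation numbers into integer parts.
Let $\gamma$ be a piece of a plane curve, made of consecutive arcs and corners.
Follow the angle between the tangent and the positive horizontal direction continuously along $\gamma$, from an initial value $\theta_0$ to a final value $\theta_1$, and set
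\[
w(\gamma)=\lfloor\theta_1/2\pi\rfloor-\lfloor\theta_0/2\pi\rfloor.
\]
Adding a multiple of $2\pi$ to both angles does not change this integer, so it depends only on $\gamma$.
By telescoping, $w$ is additive over consecutive pieces, and its sum over all the pieces of a closed curve is the rotation number.

\begin{thm}\label{thm:sign}
Let $N$ be a perfectly oriented network on $S$.
There are signs $\epsilon_e\in\{\pm1\}$, $e\in E$, such that
\begin{equation}\label{eq:signs}
\prod_{e\in P}\epsilon_e=(-1)^{s_{ij}+r_P+1}
\qquad\text{and}\qquad
\prod_{e\in C}\epsilon_e=(-1)^{r_C}
\end{equation}
for every path $P:i\pathto j$ with $(i,j)\in I\times K$ and every cycle $C$.
In particular, the substitution $x_e\mapsto\epsilon_ex_e$ takes $A$ to $B$.
\end{thm}

\begin{proof}
If $j$ is a source then $P$ is empty and the first identity reads $1=1$.
So we may assume that $j$ is a sink.

The curve $C(P)$ is made of the edges of $P$, the arc $R_{ji}$, and a turn each time $P$ visits a vertex, including the turn off $\partial T$ at $i$ and the turn onto $\partial T$ at $j$.
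At a white vertex or a source there is only one way to arrive, so the turn is determined by the edge after it.
At a black vertex or a sink there is only one way to leave, so the turn is determined by the edge before it.
Let $\hat e$ be the edge $e$ with its detours, together with the turn at its tail if the tail is white or a source, and the turn at its head if the head is black or a sink.
Then $\hat e$ depends only on $e$, and each turn along a path or cycle is included in exactly one of these pieces.
Hence
\begin{equation}\label{eq:local}
r_P=w(R_{ji})+\sum_{e\in P}w(\hat e),
\qquad
r_C=\sum_{e\in C}w(\hat e).
\end{equation}

It remains to account for $w(R_{ji})$ and $s_{ij}$.
For $k\in K$ let $t_k$ be the value of $w$ on the arc of $\partial T$ from $1$ to $k$, with $t_1=0$.
Let $m_k$ be the number of sources less than $k$, and put $h_k=t_k+m_k$.
With $\delta=1$ if $i<j$ and $\delta=0$ if $j<i$, we have
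\[
w(R_{ji})=t_i-t_j+\delta\,r_T,
\qquad
s_{ij}=|m_i-m_j|-\delta.
\]
By Lemma~\ref{lem:T} the terms in $\delta$ cancel modulo $2$, and so
\begin{equation}\label{eq:ends}
w(R_{ji})+s_{ij}\equiv h_i+h_j\pmod2.
\end{equation}

Now define $\epsilon_e$ to be $(-1)^{w(\hat e)}$, multiplied by $(-1)^{h_i+1}$ if $e$ starts at a source $i$, and by $(-1)^{h_j}$ if $e$ ends at a sink $j$.
A path meets $K$ only at its two ends, and a cycle does not meet $K$.
Therefore~\eqref{eq:local} and~\eqref{eq:ends} give~\eqref{eq:signs}.
\end{proof}

\section{The Pl\"ucker Coordinates}\label{sec:Plucker}

To pass from entries to minors we use two results of Talaska.
The first is proved by an involution in~\cite{Tal12}.
The proof below is the standard expansion of a determinant into cycles, which is carried out with Grassmann variables in~\cite{CKT16}.

\begin{lem}[\cite{Tal12}]\label{lem:det}
For any network and any ordered vertex sets $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$,
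\[
\Delta_{I,J}(M)=\frac{\sum_{\bF=(\bP,\bC)\in\F_{I,J}(N)}\sgn(\pi)(-1)^{|\bC|}\wt(\bF)}{\sum_{\bC\in\C(N)}(-1)^{|\bC|}\wt(\bC)}.
\]
\end{lem}

\begin{proof}
We have $M=(1-W)^{-1}$, where $W$ is the weighted adjacency matrix.
Form $Z$ from $1-W$ by replacing row $j_a$ with the unit vector at $i_a$, for each $a$.
Then $ZM$ is the identity matrix with row $j_a$ replaced by row $i_a$ of $M$.
Hence $\Delta_{I,J}(M)=\det(ZM)=\det Z/\det(1-W)$.

A term of $\det Z$ is a permutation of $V$ in which each $j_a$ jumps to $i_a$, with factor $1$, and every other vertex either stays put, with factor $1$, or moves along an outgoing edge $e$, with factor $-x_e$.
Erasing the jumps gives a bijection from these terms to the flows from $I$ to $J$.
A cycle of the permutation made of $\ell$ edges and $m$ jumps, with $\ell+m\geq1$, contributes the sign $(-1)^{\ell+m-1}(-1)^\ell=(-1)^{m-1}$.
Those with $m=0$ are the members of $\bC$, and those with $m\ge1$ correspond to the $m$-cycles of $\pi\in S_k$.
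So $\det Z$ is the stated numerator.
The case $I=J=\varnothing$ shows that $\det(1-W)$ is the stated denominator.
\end{proof}

Substituting $x_e\mapsto\epsilon_ex_e$ in Lemma~\ref{lem:det} and applying Theorem~\ref{thm:sign} completes the proof of Theorem~\ref{thm:main}.

The second result serves only to put $\sigma$ in a convenient form.
Let $I$ again be the set of sources and let $J\subseteq K$.
No edge enters a source, so the bijection $\pi$ of a flow fixes every element of $I\cap J$.
A pair $i<i'$ in $I$ is a \emph{crossing} of $\pi$ if
\begin{equation}\label{eq:xing}
\bigl(\pi(i')-\pi(i)\bigr)\bigl(i'-\pi(i)\bigr)\bigl(\pi(i')-i\bigr)<0.
\end{equation}
This says that the chords from $i$ to $\pi(i)$ and from $i'$ to $\pi(i')$ cross when $1,\dots,n$ are arranged around a circle.
The number of crossings is $\xing(\pi)$.

\begin{lem}[\cite{Tal08}]\label{lem:xing}
If the bijection $\pi:I\to J$ fixes every element of $I\cap J$, then
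\[
(-1)^{\xing(\pi)}=\sgn(\pi)\prod_{i\in I}(-1)^{s_{i,\pi(i)}}.
\]
\end{lem}

\begin{proof}
By hypothesis no factor in~\eqref{eq:xing} is zero.
The first is negative exactly when the pair is an inversion.
The second is negative exactly when $i'$ is counted by $s_{i,\pi(i)}$, and the third exactly when $i$ is counted by $s_{i',\pi(i')}$.
Multiply the signs over all pairs $i<i'$.
\end{proof}

\begin{cor}\label{cor:flow}
Theorem~\ref{thm:main} holds with
\[
\sigma(\bC)=\prod_{C\in\bC}(-1)^{r_C+1},
\qquad
\sigma(\bP,\bC)=(-1)^{\xing(\pi)}\,\sigma(\bC)\prod_{P\in\bP}(-1)^{r_P+1}.
\]
\end{cor}

\begin{proof}
Substitute $x_e\mapsto\epsilon_ex_e$ in Lemma~\ref{lem:det}.
By~\eqref{eq:signs}, each cycle $C$ then carries the sign $(-1)^{r_C+1}$, and each path $P:i\pathto\pi(i)$ carries the sign $(-1)^{s_{i,\pi(i)}+r_P+1}$.
Lemma~\ref{lem:xing} combines $\sgn(\pi)$ and the factors $(-1)^{s_{i,\pi(i)}}$ into $(-1)^{\xing(\pi)}$.
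\end{proof}

When $g=0$ a simple cycle is drawn as a simple closed curve, so $\sigma(\bC)=1$ and we obtain the formula of~\cite[Corollary~9]{Mac16}.
In the disk, moreover, $C(P)$ is simple for each nonempty path of a flow, and disjoint paths give no crossings.
All signs are then positive, which is the formula of~\cite{Tal08}.

\section{Cycles on the Torus}\label{sec:torus}

The explicit formula in~\cite[Corollary~9]{Mac16} is stated with $\sigma(\bC)=1$ in every genus.
We show that the factor $\sigma(\bC)$ is needed already for $g=1$.

On the torus $\R^2/\Z^2$ let $L$ be the closed curve $y=x+\frac12$, directed by increasing $x$, and let $D$ be a small disk centered at $(\frac14,\frac34)$.
Make a hole in $D$ away from $L$, and put a source $1$ and a sink $2$ on its boundary.
Place vertices $u$ and $v$, in this order, on $L\cap D$.
Add disjoint edges $(1,u)$ and $(v,2)$ inside $D$ which meet $L$ only at $u$ and $v$.
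Give the weights $x_1,x_2,x_3$ to the edges of the path $P:1\to u\to v\to2$, and the weight $x_4$ to the rest of $L$.
This network is perfectly oriented, with trivalent interior vertices.
Its only simple cycle is $L$, its only flow from $\{1\}$ to $\{2\}$ is $P$, and $C(P)$ is a simple closed curve in $D$.
For any fundamental polygon containing $D$, Corollary~\ref{cor:flow} gives
\[
B_{12}=\frac{x_1x_2x_3}{1-(-1)^{r_L}x_2x_4}.
\]

If the polygon is a parallelogram, then $L$ is drawn as parallel segments joined by detours.
Each detour makes four right turns and ends in its initial direction, so it contributes $-1$ to $r_L$.
In the unit square $L$ has two detours, while in the parallelogram spanned by $(1,1)$ and $(0,1)$ it has one.
These two drawings give, respectively,
\[
B_{12}=\frac{x_1x_2x_3}{1-x_2x_4}
\qquad\text{and}\qquad
B_{12}=\frac{x_1x_2x_3}{1+x_2x_4}.
\]

The first value shows that the denominator can have negative terms.
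Since $B_{11}=1$, the two values together show that in positive genus the boundary measurement can depend on the fundamental domain, contrary to~\cite[Lemma~3 and Theorem~4]{Mac16}.
Neither the signing theorem nor the main result of~\cite{Mac16} is affected, since the proofs above apply to each drawing separately.

\end{document}
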